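\documentclass[a4paper,oneside,11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{theointro}{Theorem}
\newtheorem{corintro}[theointro]{Corollary}
\newtheorem*{defintro}{Definition}
\theoremstyle{remark}
\newtheorem{ex}[de]{Example}

\newcommand{\Map}{\mathrm{Map}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calt}{\mathcal{T}}

\title{Big mapping class groups containing all countable groups: classification and distortion}
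\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which stable surfaces have a mapping class group that contains every countable group.

This happens exactly when the genus is infinite and every clopen partition of the endspace that separates two maximal ends also splits an uncountable orbit of nonplanar ends. In particular it happens for surfaces with a nondisplaceable compact subsurface, on which no infinite group acts properly. This answers a question of Horbez, Qing and Rafi.

Our actions are obtained by plumbing infinitely many annuli, and the construction also controls the geometry of the embedding. We exhibit a single CB-generated mapping class group, with a continuous nonelementary action on a hyperbolic space, in which every finitely generated group embeds as a subgroup with any prescribed sublinear compression.
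\end{abstract}

\section*{Introduction}

Let $\Sigma$ be a connected orientable surface of infinite type, and call $\Map(\Sigma)$ \emph{universal} if it contains an isomorphic copy of every countable group. Two questions motivate this paper. Which surfaces have a universal mapping class group? And how much of the geometry of a finitely generated group can survive an embedding into $\Map(\Sigma)$?

\subsection*{Universality and nondisplaceable subsurfaces}

In finite type, subgroups of mapping class groups are tightly constrained: for instance, homomorphisms from irreducible higher-rank lattices have finite image \cite{KM,FM}. The situation changes in infinite genus. Winkelmann \cite{Win} and Allcock \cite{All} realized every countable group as the isometry group of some hyperbolic surface. Aougab, Patel and Vlamis \cite{APV} showed that the topology can be fixed in advance: every countable group acts properly on $\Sigma$ as soon as $\Sigma$ has infinite genus, no planar ends and a self-similar endspace. For these surfaces, however, $\Map(\Sigma)$ has no large-scale geometry, since it is coarsely bounded by a theorem of Mann and Rafi \cite{MR}.

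At the other extreme lie the surfaces with a \emph{nondisplaceable} subsurface of finite type, i.e.\ one that meets each of its images under homeomorphisms of $\Sigma$. Horbez, Qing and Rafi \cite{HQR} proved that their mapping class groups act continuously and nonelementarily on hyperbolic spaces, and deduced that every countable group embeds in a \emph{quotient} of $\Map(\Sigma)$. In \cite[Section~3.2]{HQR} they raised the question of dispensing with the quotient, and pointed out that no universal example with a nondisplaceable subsurface was known. There were reasons to expect none. Only finite groups act properly on a surface with a nondisplaceable compact subsurface, and Calegari and Chen \cite{CC} showed that for the plane minus a Cantor set, the countable subgroups are exactly the circularly orderable ones. Subgroups that do not come from proper actions, such as certain wreath products, were later built from shift maps in \cite{AHLPS}.

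We show that universality is governed by a different condition. Recall that $\Sigma$ is \emph{stable} if every end has a basis of pairwise homeomorphic pointed neighborhoods in the endspace. This notion, and that of a maximal end, are reviewed in Section~\ref{sec:background}.

\begin{defintro}
A surface $\Sigma$ is \emph{linked} if, whenever its endspace is partitioned into two clopen sets that each contain a maximal end, some uncountable $\Map(\Sigma)$-orbit of nonplanar ends meets both sets.
\end{defintro}

\begin{theointro}\label{theointro:classification}
Let $\Sigma$ be a connected orientable stable surface of infinite type.
\begin{enumerate}
\item If $\Sigma$ has infinite genus and is linked, then $\Map(\Sigma)$ is universal. In fact every countable group $G$ has a free action on $\Sigma$, by orientation-preserving homeomorphisms, that induces an embedding $G\hookrightarrow\Map(\Sigma)$.
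\item In all other cases, $\Map(\Sigma)$ is not universal.
\end{enumerate}
\end{theointro}

Here is the main example. Start from the blooming Cantor tree, whose ends are all nonplanar and form a Cantor set. Choose $n\ge 2$ ends, remove a sequence of points converging to each of them, and call the result $\Sigma_n$. The chosen ends are the only maximal ones. The other nonplanar ends form one orbit, which accumulates at all of them, so $\Sigma_n$ is linked. For $n\ge 3$, an $n$-holed sphere separating the maximal ends is nondisplaceable. If the punctures are replaced by isolated nonplanar ends, the surface is still linked and falls within the scope of \cite{APV}: for $n\ge 3$, all of its complete hyperbolic metrics have finite isometry group, and yet its mapping class group is universal.

Let us describe the idea of the first part on $\Sigma_2$. Suppose that $G$ fixes both maximal ends, and let $\gamma$ be a curve separating them. If the translates $x\gamma$, with $x\in G$, were pairwise disjoint, then $G$ would be left-orderable; in general they have to cross. We therefore draw the curves first and the surface afterwards. We take one annulus for each element of $G$ and plumb every annulus to every other one, so that infinitely many crossings accumulate along each core curve. The result is a Hausdorff surface on which $G$ acts freely, though not properly. The difficulty is to make the cores separating. This amounts to ordering the crossings along $\gamma$ so that one changes side of $x\gamma$ only when crossing $x\gamma$, and a Gray code provides such an order. The plumbing creates extra nonplanar ends on both sides of $\gamma$, and linkedness is what allows $\Sigma$ to absorb them.

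For the second part, when the genus is infinite, we use property~(T) to find an invariant partition of a set of ends. We then use the $L^2$-homology of the surface to show that distorted elements preserving such a partition must preserve a finite set of curves.

\subsection*{Applications to the geometry of subgroups}

When $\Map(\Sigma)$ is CB-generated in the sense of Rosendal \cite{Ros}, it has a word length $\|\cdot\|$ that is well defined up to quasi-isometry. This is the case for $\Sigma_n$, by \cite{MR}. Horbez, Qing and Rafi also asked which countable groups embed quasi-isometrically in such a mapping class group. The embeddings of \cite{APV} have bounded image. Ours can be made as close to quasi-isometric as one likes.

\begin{theointro}\label{theointro:distortion}
Let $n\ge 2$, let $G$ be a finitely generated group with word length $|\cdot|$, and let $\rho:\bbN\to[0,\infty)$ satisfy $\rho(m)/m\to 0$. Then there exist an injective homomorphism $\iota:G\to\Map(\Sigma_n)$ and $C>0$ such that
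\[\rho(|g|)\le\|\iota(g)\|\le C|g|\]
for all but finitely many $g\in G$.
\end{theointro}

Since every countable group embeds in a finitely generated one, we obtain the following.

\begin{corintro}\label{corintro:coarse}
Let $n\ge 2$. Every countable group is isomorphic to a subgroup of $\Map(\Sigma_n)$ that has finite intersection with every coarsely bounded set.
\end{corintro}

Thus the mapping class group of $\Sigma_3$, which acts nonelementarily on a hyperbolic space, contains coarsely embedded higher-rank lattices and coarsely embedded infinite Burnside groups. Even a coarse form of the superrigidity theorem of \cite{KM,FM} fails for it. Theorem~\ref{theointro:distortion} does not settle the quasi-isometric question itself: our method needs $\rho$ to be sublinear, and we do not know which groups admit a linear lower bound.

\paragraph*{Organization of the paper.}
Section~\ref{sec:background} contains what we need about stable ends and coarse geometry. The plumbing construction and the first part of Theorem~\ref{theointro:classification} occupy Section~\ref{sec:construction}. In Section~\ref{sec:distortion} we add twisting to the construction and prove Theorem~\ref{theointro:distortion}. Section~\ref{sec:obstruction}, which is independent of the previous two, proves the second part of Theorem~\ref{theointro:classification}.

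\setcounter{tocdepth}{2}
\tableofcontents

\section{General background}\label{sec:background}

\subsection{Surfaces and their ends}

Surfaces are connected, orientable, second countable and without boundary, and $\Map(\Sigma)$ is the group of isotopy classes of orientation-preserving homeomorphisms. We write $E$ for the endspace of $\Sigma$ and $E^g$ for the closed subset of nonplanar ends. More generally, an \emph{endspace} is a compact, metrizable, totally disconnected space with a distinguished closed subset of \emph{nonplanar} points. Homeomorphisms between endspaces are always required to match these subsets.

By Richards \cite{Ric}, every endspace is realized by a surface, and a surface is determined by its genus and its endspace. Moreover every homeomorphism of $E$ is induced by a mapping class. Hence two ends lie in the same $\Map(\Sigma)$-orbit if and only if they have homeomorphic pointed clopen neighborhoods. Following \cite{MR}, we write $y\preccurlyeq x$ if $x$ lies in the closure of the orbit of $y$, and we call $x$ \emph{maximal} if $x\preccurlyeq y$ implies $y\preccurlyeq x$.

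\subsection{Stable ends}

A clopen neighborhood $U\subseteq E$ of $x$ is \emph{stable} if every clopen neighborhood $U'\subseteq U$ of $x$ is homeomorphic to $U$ by a map fixing $x$. The surface is \emph{stable} if every end has a stable neighborhood. See \cite{MR} and \cite[Section~3]{BDR}, where equivalent formulations are given. The arguments of this subsection are of a kind used in both papers; we include them to have the exact statements we need.

Let $U_x$ denote a stable neighborhood of $x$; it is unique up to pointed homeomorphism. An endspace is \emph{$x$-small} if it is homeomorphic to a compact open subset of $U_x\setminus\{x\}$. By stability, every punctured neighborhood of $x$ contains a clopen copy of every $x$-small space. Consequently, smallness passes to clopen subsets and to finite disjoint unions, and $y\preccurlyeq x$ for all $y\in U_x$.

If the orbit of $z$ meets $U_x\setminus\{x\}$, then $U_z$ is $x$-small. An uncountable orbit is homogeneous and not discrete, so it has no isolated point. Therefore, if the orbit of $z$ is uncountable and meets $U_x$, then $U_z$ is $x$-small. This applies in particular to $x=z$.

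\begin{lemma}\label{lemma:absorption}
Let $x$ be an end of a stable surface, let $Y$ be an endspace, and let $y\in Y$ be a point that is nonplanar if and only if $x$ is. Assume that every point of $Y\setminus\{y\}$ has an $x$-small clopen neighborhood, and that every punctured neighborhood of $y$ contains a clopen copy of every $x$-small space.

Then $(Y,y)$ is homeomorphic to $(U_x,x)$.
\end{lemma}

\begin{proof}
Every compact open subset of $Y\setminus\{y\}$ is $x$-small. Consider a homeomorphism between compact open sets $A\subseteq Y\setminus\{y\}$ and $B\subseteq U_x\setminus\{x\}$. It extends to any larger compact open set $A'\subseteq Y\setminus\{y\}$, by sending $A'\setminus A$ to a copy of it in $U_x\setminus(B\cup\{x\})$. The same holds with the two spaces exchanged. Going back and forth produces a homeomorphism $Y\setminus\{y\}\to U_x\setminus\{x\}$. As it is proper, it extends by $y\mapsto x$.
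\end{proof}

\begin{lemma}\label{lemma:cantor}
Let $z$ be a nonplanar end of a stable surface, with uncountable orbit. Let $Y$ be an endspace containing a nonempty family of disjoint clopen copies of $U_z$. Assume that every neighborhood of a point outside their union contains one of them.

Then $Y$ is homeomorphic to $U_z$.
\end{lemma}

\begin{proof}
Call a clopen subset of $Y$ or of $U_z$ \emph{large} if it contains a clopen copy of $U_z$. Since $U_z$ is $z$-small, a large set contains two disjoint such copies. By stability, if a large set is split into two clopen pieces, one of them is large. A clopen subset of $Y$ that is not large lies in finitely many of the given copies, so it is homeomorphic to a clopen subset of $U_z$.

Say that clopen sets $V\subseteq Y$ and $V'\subseteq U_z$ are \emph{matched} if they are homeomorphic or both large. Then $Y$ and $U_z$ are matched. We claim that any clopen splitting $V=V_1\sqcup V_2$ is matched, piece by piece, by a splitting of $V'$. This is clear if $V$ and $V'$ are homeomorphic. Otherwise we may assume that $V_1$ is large. Choose two disjoint copies of $U_z$ in $V'$. Let $V'_2$ be the second copy if $V_2$ is large, and a copy of $V_2$ inside it if not. Then $V'_1=V'\setminus V'_2$ is large, which proves the claim. The same argument applies to splittings of $V'$.

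Going back and forth, we obtain matched clopen partitions of $Y$ and $U_z$, each refining the previous one, with mesh tending to $0$. They define a homeomorphism. It respects nonplanar points, because two matched sets either both contain such a point or both do not.
\end{proof}

\begin{lemma}\label{lemma:decomposition}
Let $\Sigma$ be a stable surface of infinite type.
\begin{enumerate}
\item There are countably many orbits of ends. The orbit of a maximal end is closed, and is either finite or a Cantor set.
\item There is a partition $E=U_1\sqcup\dots\sqcup U_n$ in which each $U_i$ is a stable neighborhood of a maximal end $x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that $x\preccurlyeq y\preccurlyeq x$ forces $x$ and $y$ to lie in one orbit. If they did not, then $U_x$ would be $y$-small and $U_y$ would be $x$-small. The two notions of smallness would agree, and Lemma~\ref{lemma:absorption} would give $(U_y,y)\cong(U_x,x)$, a contradiction. It follows that two ends with a common stable neighborhood lie in one orbit, and $E$ has only countably many clopen subsets. It also follows that the orbit of a maximal end is closed. Being compact and homogeneous, it is finite or perfect.

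By compactness, $E$ is covered by finitely many stable neighborhoods $U_i$ of distinct points $x_i$, and we can shrink them to form a partition. Choose such a partition with $n$ minimal. Suppose that $x_i\preccurlyeq y$ and $y\not\preccurlyeq x_i$, with $y\in U_j$. Then $x_j$ lies in the closure of the orbit of $x_i$ but not in the orbit itself, so $j\ne i$ and $U_i$ is $x_j$-small. By Lemma~\ref{lemma:absorption}, the set $U_i\sqcup U_j$ is a stable neighborhood of $x_j$, contradicting minimality.
\end{proof}

\subsection{Coarse geometry}

A subset of $\Map(\Sigma)$ is \emph{coarsely bounded}, or \emph{CB}, if its orbits are bounded in every continuous isometric action of $\Map(\Sigma)$. If $\Map(\Sigma)$ is generated by a CB set, we denote by $\|\cdot\|$ the associated word length, as in \cite{Ros,MR}. We will only use the following consequence of the definition. If $\Map(\Sigma)$ acts isometrically on a pseudometric space $(X,d)$ with open point stabilizers, then for every $v\in X$ there is $C>0$ such that
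\begin{equation}\label{eq:lipschitz}
d(v,fv)\le C\|f\|\qquad\text{for all }f\in\Map(\Sigma).
\end{equation}

\section{Linked surfaces and free actions}\label{sec:construction}

Throughout this section, $G$ is a countably infinite group. We first describe local pictures for a $G$-invariant family of separating curves. We then show that such pictures can always be completed to a surface, and finally we adjust the endspace to prove the first part of Theorem~\ref{theointro:classification}.

\subsection{Tiles and patterns}

A tile records how curves indexed by $G$ pass through a disk, and on which side of each curve every point lies.

\begin{de}
A \emph{tile} consists of an oriented closed disk $Q$, a nonempty subset $X_Q\subseteq G$, and the following data.
\begin{enumerate}
\item For each $x\in X_Q$, an orientation-preserving smooth embedding $b_x:[0,1]\times[-1,1]\to Q$ with $b_x^{-1}(\partial Q)=\{0,1\}\times[-1,1]$. Its image $B_x$ is a \emph{band}, with \emph{core} $\alpha_x=b_x([0,1]\times\{0\})$. The images of $\{0\}\times[-1,1]$ and $\{1\}\times[-1,1]$ are its \emph{entrance} and \emph{exit}, together called its \emph{tips}. Distinct bands of $Q$ are required to have disjoint tips.
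\item For each $x\in G$, a locally constant \emph{coloring} $c_x:Q\setminus\alpha_x\to\{0,1\}$, where $\alpha_x=\emptyset$ if $x\notin X_Q$. For $x\in X_Q$, the point $b_x(s,t)$ is required to have color $0$ if $t<0$ and color $1$ if $t>0$.
\end{enumerate}
A point $p$ of the interior $Q^\circ$ is \emph{pure of color $i$} if it lies outside the closure of the union of the bands, and $c_x(p)=i$ for all $x\in G$.
\end{de}

We also write $(Q,x)$ for the band $B_x$ of $Q$. Let $\calt=\{0,1\}^{G\setminus\{1\}}$. For $h\ne 1$, the coloring $c_{xh}$ is constant on each tip of $B_x$. As $h$ varies, these values define two elements of $\calt$, the \emph{entrance type} and the \emph{exit type} of $(Q,x)$. The band $(Q,x)$ is \emph{$h$-active} if $xh\in X_Q$ and $B_x\cap B_{xh}\ne\emptyset$. If it is not $h$-active, then $c_{xh}$ is constant on $B_x$.

\begin{de}
A \emph{pattern} is a nonempty countable family of tiles such that, for each $h\in G\setminus\{1\}$, only finitely many bands in the whole family are $h$-active.
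\end{de}

\begin{ex}\label{ex:tiles}
We will use three kinds of tiles.

The \emph{mirror} of $Q$ is the same disk with the opposite orientation, the same colorings, and the embeddings $(s,t)\mapsto b_x(1-s,t)$. Each band $e$ of $Q$ gives a band $\bar e$ of the mirror, with entrance and exit exchanged.

A \emph{straight tile} is defined by pairwise disjoint closed intervals $W_x\subseteq[-1/4,1/4]$, one for each $x\in G$. The disk is the unit disk of $\mathbb C$, the band $B_x$ is $\{\operatorname{Re}z\in W_x\}$ traversed downwards, and $c_x=1$ to the right of its core. There are pure points of both colors, and no band is active. Any $\tau\in\calt$ is the entrance and exit type of the band $B_1$ of some straight tile: place $W_h$ to the left of $W_1$ exactly when $\tau(h)=1$.

A \emph{cross tile} has $X_Q=\{1,h\}$ and two bands that cross once. Any ordered pair of types that differ exactly at $h$ arises as the entrance and exit types of the band $B_1$ of a cross tile. Indeed, the direction of $B_h$ and the constant colorings can be chosen freely.
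\end{ex}

\subsection{Plumbing}

\begin{prop}\label{prop:plumbing}
Let $\calp$ be a pattern. There exist a surface $S$ with a free orientation-preserving $G$-action, a separating simple closed curve $\gamma\subseteq S$ with sides labelled $0$ and $1$, and three nonempty $G$-invariant families of closed disks, called \emph{spots}, \emph{ports of color $0$} and \emph{ports of color $1$}, with the following properties.
\begin{enumerate}
\item The spots and ports are pairwise disjoint, form a locally finite family, are freely permuted by $G$, and miss all translates of $\gamma$. A port of color $i$ lies on side $i$ of every translate of $\gamma$.
\item For $Q\in\calp$, the interior $Q^\circ$ is an open subset of $S$. The sets $gQ^\circ$, with $g\in G$ and $Q\in\calp$, are pairwise disjoint and miss the spots and ports. The curve $x\gamma$ meets $Q^\circ$ along $\alpha_x$, and its sides are given there by $c_x$.
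\item A compact subset of $S$ meets each $Q^\circ$ within the union of a compact subset of $Q^\circ$ and finitely many bands. It contains pure points of only finitely many $gQ^\circ$.
\item Every neighborhood of an end of $S$ contains a spot.
\item Let $K\subseteq S$ be compact. For all but finitely many $(g,Q)\in G\times\calp$, every pure point of $gQ^\circ$ is joined in $S\setminus K$ to a port of the same color that is disjoint from $K$.
\end{enumerate}
\end{prop}

The proof takes four steps.

\paragraph*{Step 1: A cyclic order on the bands.}
Enumerate $G\setminus\{1\}=\{h_1,h_2,\dots\}$. We identify $\calt$ with the middle-thirds Cantor set through the reflected Gray code: the point $\sum_{n\ge1}2\eta_n3^{-n}$, with $\eta_n\in\{0,1\}$, corresponds to the type
\[\tau(h_n)=\eta_{n-1}+\eta_n \pmod 2,\qquad\text{where }\eta_0=0.\]
The endpoints of a gap $J$ of length $3^{-n}$ have digits $w0111\dots$ and $w1000\dots$, for a word $w$ of length $n-1$. Their types therefore differ exactly at $h_n$. Let $Q_J$ be a cross tile whose band $(Q_J,1)$ has the left endpoint of $J$ as entrance type and the right endpoint as exit type. For each band $e$ of a tile of $\calp$, let $R_e$ be a straight tile such that the type of $(R_e,1)$ is the entrance type of $e$.

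Let $\calp^+$ consist of the tiles of $\calp$, the tiles $Q_J$, the mirrors of all these, and the tiles $R_e$. There are finitely many gaps of each length, so $\calp^+$ is a pattern. We partition its bands into finite sequences, called \emph{blocks}, and place each block at a point of the circle $\bbR/2\bbZ$.
\begin{itemize}
\item If $J$ is a gap with midpoint $m$, then $(Q_J,1)$ is a block, placed at $m$. Its mirror is a block, placed at $-m$.
\item The remaining blocks are $(e,\bar e)$, where $e$ is the other band of some $Q_J$; the triples $((R_e,1),e,\bar e)$, where $e$ is a band of $\calp$; and the single bands $(R_e,x)$ with $x\ne1$. Each of them starts and ends with the same type $\tau\in\calt\subseteq[0,1]$, and is placed at $\tau$.
\end{itemize}
Blocks placed at the same point are ordered arbitrarily. This defines a cyclic order on the bands of $\calp^+$.

\begin{lemma}\label{lemma:order}
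Let $h\neq 1$, and let $e,e'$ be bands of $\calp^+$. If no $h$-active band lies strictly between $e$ and $e'$, going forwards from $e$, then the exit type of $e$ and the entrance type of $e'$ agree at $h$.
\end{lemma}

\begin{proof}
Write $h=h_n$. For $\theta\in[-1,1]$, let $\chi(\theta)$ be the value at $h$ of a point of $\calt$ nearest to $|\theta|$. This function on $\bbR/2\bbZ$ is well defined and locally constant away from the finitely many points $\pm m$, where $m$ is the midpoint of a gap of length $3^{-n}$. The blocks placed at those points are $h$-active bands. In the coordinate $h$, a block placed at $\theta$ starts with the value $\chi(\theta^-)$ and ends with the value $\chi(\theta^+)$. Inside a block, the exit type of each band is the entrance type of the next one. Finally, a band that is not $h$-active has the same value at both tips. So the value does not change between the exit of $e$ and the entrance of $e'$.
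\end{proof}

\paragraph*{Step 2: The surface.}
Choose pairwise disjoint closed arcs $\widehat I_e\subseteq S^1$, indexed by the bands of $\calp^+$ and arranged in the above cyclic order; as there are countably many, they can be inserted one at a time. Let $I_e$ be a closed arc in the interior of $\widehat I_e$, identified with $[0,1]$ so as to preserve orientation. Let $A=S^1\times(-1,1)$. We define $S$ as the quotient of
\[(G\times A)\ \sqcup\bigsqcup_{Q\in\calp^+}(G\times Q^\circ)\]
in which, for every band $e=(Q,x)$ and every $g\in G$,
\[\big(gx,(s,t)\big)\sim\big(g,b_x(s,t)\big)\qquad\text{for }s\in I_e^\circ,\ t\in(-1,1).\]
Let $A_y$ and $gQ^\circ$ be the images of $\{y\}\times A$ and $\{g\}\times Q^\circ$; we call the latter sets \emph{open tiles}. Thus the annulus $A_y$ runs through $gQ^\circ$ along the band indexed by $g^{-1}y$, if there is one.

Each point of $G\times A$ is glued to at most one point of a tile, and distinct rectangles of one annulus are glued to distinct open tiles. Hence every annulus and every tile injects into $S$, and the open tiles are pairwise disjoint. The gluing maps are orientation-preserving open embeddings, so these sets form a countable oriented atlas. Since $\calp^+$ is a pattern and tips are disjoint, we have:
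\begin{itemize}
\item[$(*)$] for $y\ne y'$, the set $A_y\cap A_{y'}$ lies in a finite union of compact subsets of open tiles, namely the intersections of the corresponding closed bands.
\end{itemize}

We check that $S$ is Hausdorff. Two points in one chart, or in distinct open tiles, can be separated. Let $p\in A_y$ lie in no open tile. A compact subset of an open tile meets $A_y$ only over a compact subset of one arc $I_e^\circ$, so $p$ has a neighborhood that misses it. Hence $p$ can be separated from any point of an open tile. By $(*)$, it also has a neighborhood that misses any given $A_{y'}$ with $y'\ne y$.

Every open tile meets an annulus, and any two annuli meet in a cross tile, so $S$ is connected. Left multiplication on the first coordinate defines an orientation-preserving action of $G$. It is free, because $G$ freely permutes the open tiles and a point outside them lies in a unique annulus.

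\paragraph*{Step 3: The curves separate.}
Let $\gamma$ be the core circle $\{t=0\}$ of $A_1$, so that $y\gamma$ is the core of $A_y$. We define a function $\sigma_y:S\setminus y\gamma\to\{0,1\}$. On $gQ^\circ$ it is $c_{g^{-1}y}$. On $A_y$ it is $0$ for $t<0$ and $1$ for $t>0$, which is compatible with the tiles.

Now consider $A_{y'}$, where $y=y'h$ with $h\ne 1$. Over $I_e^\circ$, with $e=(Q,x)$, the function is already defined and equals $c_{xh}$. The finitely many $h$-active arcs $I_e^\circ$ cut $S^1$ into closed intervals. By Lemma~\ref{lemma:order}, for each such interval there is one value that is taken on all rectangles over it and near the two adjacent tips. We extend $\sigma_y$ by this value over the whole interval.

The function $\sigma_y$ is locally constant and takes both values. So $y\gamma$ separates $S$, and $\sigma_y$ labels its sides equivariantly.

\paragraph*{Step 4: Spots and ports.}
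In each tile $R_e$, choose two closed disks of pure points, one of each color. The ports are their translates. In each of the two components of $\widehat I_e^{\,\circ}\setminus I_e$ choose a point $\theta$, and call $\{\theta\}\times(-1,1)\subseteq A$ a \emph{whisker}. Choose a locally finite family of disjoint closed disks in $A\setminus\{t=0\}$, lying over the sets $\widehat I_e\setminus I_e$, such that both tails of each whisker meet infinitely many of them. For instance, use small disks along the $j$-th whisker, in the region $|t|>1-1/j$. The spots are the copies of these disks in all annuli $A_y$.

An annulus meets no port and only its own spots, while an open tile meets no spot and at most two ports. So the family is locally finite. Properties~1 and~2 now hold.

\begin{proof}[End of the proof of Proposition~\ref{prop:plumbing}]
Every compact set $K\subseteq S$ lies in a compact set of the form
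\[K'=D\cup\bigcup_{y\in F}\{p\in A_y: |t(p)|\le r\},\]
where $F\subseteq G$ is finite, $0<r<1$, and $D$ is a finite union of closed disks lying in distinct open tiles. As pure points lie in no annulus, this proves Property~3.

Call \emph{$F$-bands} the bands along which the annuli $A_y$, with $y\in F$, run. By $(*)$, we can enlarge $D$ to contain all intersections between distinct $F$-bands. We can also assume that each disk of $D$ is the complement of a thin collar of the boundary of its tile, which the $F$-bands cross in disjoint strips.

For Property~4, it suffices to join every $p\in S\setminus K'$, within $S\setminus K'$, to a tail of a whisker. Indeed, every component of $S\setminus K'$ then meets infinitely many spots, and only finitely many spots meet $K'$.

Suppose first that $p\in A_y$ lies in no open tile. Apart from the annulus $|t|\le r$ when $y\in F$, the set $K'\cap A_y$ lies over finitely many arcs $I_e^\circ$. Every complementary interval of these arcs carries a whisker. So we can move $p$ at constant $t$ to a whisker, and then along the whisker away from the core.

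Suppose next that $p$ lies in an open tile. Outside $D$, the set $K'$ meets this tile in the middle parts $|t|\le r$ of finitely many disjoint strips. Hence $p$ can be joined to a point of some band that is close to a tip and has $|t|>r$. Passing through this tip at constant $t$ brings us back to the first case.

For Property~5, discard the finitely many pairs $(g,Q)$ such that $D$ meets $gQ^\circ$, or meets $gxR_e^\circ$ for some band $e=(Q,x)$. Let $p\in gQ^\circ$ be pure of color $i$. The $F$-bands of $gQ^\circ$ are pairwise disjoint, so $p$ is joined in $gQ^\circ\setminus K'$ to a point with $|t|>r$ near the entrance of some band $e=(Q,x)$. The band $(R_e,1)$ immediately precedes $e$. We can therefore follow $A_{gx}$ backwards at constant $t$, avoiding $K'$, to a point $q$ of the straight tile $gxR_e^\circ$.

Our path misses $y\gamma$ for all $y\in F$, so $\sigma_y(q)=\sigma_y(p)=i$ for these $y$. The set $K'$ meets the straight tile only in vertical strips around the curves $y\gamma$ with $y\in F$. The point $q$ and the port of color $i$ lie on the same side of each strip, so they can be joined outside $K'$.
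\end{proof}

\subsection{Prescribing the endspace}\label{sec:assembly}

The maximal ends will be carried by copies of a covering space, as in \cite{APV}.

\begin{lemma}\label{lemma:one-ended}
There is a one-ended surface $L$ with a free, proper, orientation-preserving $G$-action, which contains
\begin{enumerate}
\item a locally finite family of disjoint closed disks, made of infinitely many free $G$-orbits, and
\item a one-holed torus that misses these disks and has pairwise disjoint translates.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_0$ be the one-ended surface of infinite genus, with standard free generators $a_j,b_j$ for its fundamental group. Send each $b_j$ to $1\in G$, and send the $a_j$ to a sequence that takes every value in $G$ infinitely often. Let $L$ be the corresponding regular cover. If $K_0\subseteq L_0$ is the compact subsurface carrying the first $k$ handles, then the preimage of $L_0\setminus K_0$ is connected. Every other point of $L$ is joined to this preimage by a path of bounded length. Outside a compact set, these paths miss any given compact subset of $L$, so $L$ has one end. Now lift a handle with $a_j\mapsto1$, and an infinite locally finite family of disjoint disks that miss it.
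\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{theointro:classification}]
Replacing $G$ by $G\times\bbZ$, we may assume that $G$ is infinite. Write $E=U_1\sqcup\dots\sqcup U_n$ as in Lemma~\ref{lemma:decomposition}. Join $i$ and $j$ by an edge if some uncountable orbit of nonplanar ends meets both $U_i$ and $U_j$. Since $\Sigma$ is linked, this graph is connected. Choose a spanning tree, orient its edges, and for each edge $\epsilon=(i,j)$ choose an end $z_\epsilon$ in such an orbit. Then $U_{z_\epsilon}$ is both $x_i$-small and $x_j$-small. Every $U_i$ contains a nonplanar end (for $n=1$, because the genus is infinite), so every $x_i$ is nonplanar.

For each edge $\epsilon$, let $S_\epsilon$ and $\gamma_\epsilon$ be given by Proposition~\ref{prop:plumbing}, applied to any pattern, for instance a single straight tile. For each vertex $i$, let $L_i$ be a copy of $L$. We perform the following connected sums, equivariantly and respecting orientations. This is possible because all disks involved are freely permuted and form locally finite families.
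\begin{enumerate}
\item[(a)] At each spot of $S_\epsilon$, attach a copy of a fixed surface with endspace $U_{z_\epsilon}$. Call the result $S'_\epsilon$. By Property~4 and Lemma~\ref{lemma:cantor}, its endspace is homeomorphic to $U_{z_\epsilon}$.
\item[(b)] For each of the countably many nonempty compact open sets $W\subseteq U_i\setminus\{x_i\}$, choose an orbit of disks in $L_i$, and attach at each of its disks a copy of a fixed surface with endspace $W$.
\item[(c)] For each edge $\epsilon=(i,j)$, glue each orbit of ports of color $0$ in $S'_\epsilon$ to an orbit of disks in $L_i$, and each orbit of ports of color $1$ to an orbit of disks in $L_j$.
\end{enumerate}
No orbit of disks is used twice. We obtain a surface $\Sigma'$ of infinite genus with a free orientation-preserving $G$-action. Every $g\ne1$ moves a one-holed torus off itself, so $g$ acts nontrivially on homology, and $G$ injects into $\Map(\Sigma')$.

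It remains to identify $\Sigma'$. Let $L_i^*\subseteq\Sigma'$ be what is left of $L_i$ after removing the open disks that were used. It is closed in $\Sigma'$, and it is still one-ended, since paths can be rerouted around the disks. So it accumulates at a single end $\xi_i$ of $\Sigma'$, which is nonplanar and fixed by $G$. By Property~1, and because we glued along a tree, the curves $\gamma_\epsilon$ cut $\Sigma'$ into $n$ pieces, the $i$-th of which contains $L_i^*$. Let $Y_i$ be the set of ends of that piece.

An end in $Y_i\setminus\{\xi_i\}$ has a connected neighborhood with compact boundary that lies in the $i$-th piece and misses $L_i^*$. This neighborhood is contained either in a summand from~(b), or in $S'_\epsilon$ minus its ports, for an edge $\epsilon$ adjacent to $i$. In both cases its set of ends is $x_i$-small. Conversely, the summands from~(b) provide copies of every $x_i$-small space arbitrarily close to $\xi_i$. Lemma~\ref{lemma:absorption} gives $(Y_i,\xi_i)\cong(U_i,x_i)$ for all $i$. Hence $\Sigma'$ is homeomorphic to $\Sigma$.
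\end{proof}

\section{Slow twisting and distortion}\label{sec:distortion}

In this section we prove Theorem~\ref{theointro:distortion}. Fix $n\ge2$, and let $\xi_1,\dots,\xi_n$ be the maximal ends of $\Sigma_n$. This surface is stable and has three orbits of ends, and $\Map(\Sigma_n)$ is CB-generated by \cite[Theorems~1.4 and~1.6]{MR}. We will bound word lengths from below by measuring twisting around many pairs of punctures at once, and then design a pattern in which the curves $x\gamma$ twist a great deal.

\subsection{A distance between separating curves}

Let $\beta$ be an essential simple closed curve, and let $c,c'$ be simple closed curves that cross it essentially. We denote by $d_\beta(c,c')$ the annular distance of Masur and Minsky \cite[Section~2.4]{MM}. It is the diameter of the set of lifts of $c$ and $c'$ that join the two ends of the annular cover associated to $\beta$, where the distance between two distinct geodesic lifts is one plus their number of crossings. It satisfies the triangle inequality, and is at most $1$ when $c$ and $c'$ are disjoint.

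For fixed $c$ and $c'$, the numbers $d_\beta(c,c')$ are bounded independently of $\beta$. Indeed, let $R$ be the finite-type subsurface filled by $c\cup c'$. If $\beta$ crosses a component of $\partial R$, then $d_\beta(c,c')\le2$. Otherwise $\beta$ lies in $R$, where only finitely many annuli have large distance \cite[Lemma~6.2]{MM}.

Let $\calc_i$ be the set of isotopy classes of curves that separate $\xi_i$ from the other maximal ends. For $c\in\calc_i$, let $P(c)$ be the set of punctures on the side of $\xi_i$. Punctures accumulate only at maximal ends, so $P(c)\triangle P(c')$ is finite for $c,c'\in\calc_i$. A \emph{test curve} is a curve bounding a disk with exactly two punctures.

\begin{de}\label{de:distance}
For distinct $c,c'\in\calc_i$, let $d(c,c')$ be the least integer $m\ge 0$ for which there is a set $M$ of at most $m$ punctures such that
\begin{enumerate}
\item $M$ contains $P(c)\triangle P(c')$, and
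\item $d_\beta(c,c')\le m$ for every test curve $\beta$ whose two punctures lie outside $M$ and are separated by $c$.
\end{enumerate}
We also set $d(c,c)=0$.
\end{de}

Two punctures outside $M$ are separated by $c$ if and only if they are separated by $c'$, and then both curves cross $\beta$. So $d$ is well defined and symmetric, and it is finite by the above. Taking unions of the sets $M$ proves the triangle inequality. This pseudometric is a variant of the length functions of \cite[Section~2]{MR}; discarding $M$ compensates for the fact that test curves are displaceable.

The group $\Map(\Sigma_n)$ acts on $\calc_1\times\dots\times\calc_n$, permuting the factors. The action has open stabilizers and preserves the sum of the pseudometrics. By \eqref{eq:lipschitz}, for every $c\in\calc_1$ there is $C_0>0$ such that
\begin{equation}\label{eq:lower}
d(c,fc)\le C_0\|f\|\qquad\text{for all }f\in\Map(\Sigma_n)\text{ fixing }\xi_1.
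\end{equation}

\subsection{Twisted tiles and proof of Theorem~\ref{theointro:distortion}}

Let $G$ and $\rho$ be as in Theorem~\ref{theointro:distortion}. Finite groups are covered by Theorem~\ref{theointro:classification}, so we assume that $G$ is infinite. Set $\rho'(m)=\sqrt{m(1+\rho(m))}$. Then $\rho'(m)/m\to0$ and $(1+\rho(m))/\rho'(m)\to0$.

\paragraph*{Step 1: The pattern.}
Let $k\ge1$. As balls in $G$ are finite, we can partition $G$ into finitely many classes so that $x$ and $xh$ lie in different classes whenever $0<|h|\le k$. Assign to the classes disjoint closed intervals in $[-1/4,1/4]$, at mutual distance at least some $\delta_k>0$. Choose $\varepsilon_k\in(0,1]$ with $2\pi k\varepsilon_k<\delta_k$. Having done this for all $k$, choose positive integers $r_1<r_2<\cdots$ such that
\begin{equation}\label{eq:radii}
\rho'(m)\le\varepsilon_{k+1}m\qquad\text{for all }m>r_k,
\end{equation}
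and set $\varphi_k(x)=\varepsilon_k\max(r_k-|x|,0)$.

Fix a smooth function $u:[0,1]\to[0,1]$ equal to $0$ on $[0,1/2]$ and to $1$ on $[3/4,1]$. For $a\in\bbR$, let $T_a(z)=ze^{2\pi iau(|z|)}$, a diffeomorphism of the unit disk. We define a tile $Q_k$ as follows. Start from a straight tile in which each $W_x$ lies in the interval assigned to the class of $x$. Then, for every $x$, apply $T_{\varphi_k(x)}$ to the band $B_x$ and to the coloring $c_x$.

We need the resulting tips to be pairwise disjoint, and we also want them to miss the point $1$. To arrange this, choose the intervals $W_x$ one at a time, with very small total length. At each stage, the earlier choices exclude only a closed subset of small measure of the allowed interval, so the next choice is possible. The points $-3/8$ and $3/8$ of $Q_k$ are pure, of colors $0$ and $1$.

Let $\calp$ consist of $r_k$ copies of $Q_k$ for every $k\ge1$.

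\begin{lemma}
The family $\calp$ is a pattern.
\end{lemma}

\begin{proof}
Fix $h\ne1$. If $k\ge|h|$, then $|\varphi_k(xh)-\varphi_k(x)|\le k\varepsilon_k$. So $T_{\varphi_k(x)}^{-1}T_{\varphi_k(xh)}$ moves points by less than $\delta_k$, while $W_x$ and $W_{xh}$ are at distance at least $\delta_k$. Hence $Q_k$ has no $h$-active band. There remain finitely many tiles. In each of them, all but finitely many $x$ satisfy $\varphi_k(x)=\varphi_k(xh)=0$, and then $B_x$ and $B_{xh}$ are disjoint.
\end{proof}

\paragraph*{Step 2: The action.}
Run the construction of Section~\ref{sec:assembly} for $\Sigma_n$, using the path $1,2,\dots,n$ as spanning tree and the pattern $\calp$ for the edge $(1,2)$. Let $S$ and $\gamma$ be the surface and the curve associated to this edge. We get an action of $G$ on a surface $\Sigma'\cong\Sigma_n$ that fixes the maximal ends $\xi_i$, and $\gamma$ separates $\xi_1$ from the others. Call \emph{marked} the points $\pm3/8$ of the sets $gQ^\circ$, with $g\in G$ and $Q\in\calp$.

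\begin{lemma}
The marked points form a closed discrete subset of $\Sigma'$. Those of color $0$ converge to $\xi_1$, and those of color $1$ converge to $\xi_2$.
\end{lemma}

\begin{proof}
The first assertion follows from Property~3 of Proposition~\ref{prop:plumbing}. Let $K\subseteq\Sigma'$ be compact, and let $\Omega$ be the component of $\Sigma'\setminus K$ that is a neighborhood of $\xi_1$. Let $K_1\subseteq S$ be the union of the part of $K$ that lies in $S$, of the spots and ports whose boundary meets $K$, and of the ports of color $0$ whose boundary is not contained in $\Omega$. Only finitely many disks are involved, since the ports of color $0$ are glued to $L_1$. So $K_1$ is compact.

By Property~5, all but finitely many marked points of color $0$ are joined in $S\setminus K_1$ to a port whose boundary lies in $\Omega$. Rerouting such a path along the boundaries of the spots and ports that it meets gives a path in $\Sigma'\setminus K$. So these points lie in $\Omega$. The other color is treated in the same way.
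\end{proof}

Removing the marked points from $\Sigma'$ therefore gives again a surface homeomorphic to $\Sigma_n$, which we identify with $\Sigma_n$. We obtain a homomorphism $\iota:G\to\Map(\Sigma_n)$, injective for the same reason as before, and $\gamma\in\calc_1$.

\paragraph*{Step 3: Measuring the twisting.}
We must check that the twisting inside a tile is not undone elsewhere on the surface.

\begin{lemma}\label{lemma:twist}
Let $Q\in\calp$ be a copy of $Q_k$, and let $\beta$ be the test curve $\{|z|=1/2\}\subseteq Q^\circ$. For all $x,y\in G$,
\[d_\beta(x\gamma,y\gamma)\ge|\varphi_k(x)-\varphi_k(y)|-3.\]
\end{lemma}

\begin{proof}
Let $R=\{3/8<|z|<1\}\subseteq Q^\circ$, and let $\lambda\subseteq R$ be the real interval $(3/8,1)$. It is a properly embedded line in $\Sigma_n$: one end goes to a puncture, and the other leaves every compact set by Property~3, because the point $1$ lies in no tip. The annulus $R$ lifts homeomorphically to an annulus $\widetilde R$ in the annular cover associated to $\beta$. The lift $\widetilde\lambda\subseteq\widetilde R$ of $\lambda$ is a proper line joining the two ends of the cover.

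The curve $x\gamma$ meets $\beta$ twice. This is minimal, since $x\gamma$ separates the two punctures inside $\beta$ and also separates two ends outside $\beta$. So each lift of $x\gamma$ crosses the core of $\widetilde R$ at most once. Now $x\gamma\cap R$ consists of two arcs. Let $\widetilde\gamma_x$ be the lift of $x\gamma$ containing the lift to $\widetilde R$ of the arc that starts in the upper half-plane. It joins the two ends of the cover and meets $\widetilde R$ only in that arc. Along the arc, the argument goes from a value in $(0,\pi)$ to a value in $2\pi\varphi_k(x)+(0,\pi)$. Thus the algebraic intersection number $m_x$ of $\widetilde\gamma_x$ with $\widetilde\lambda$ satisfies $|m_x-\varphi_k(x)|\le1$.

A homotopy from $x\gamma$ to its geodesic representative stays in a compact set, which $\lambda$ meets in a compact set. Hence the geodesic straightening of $\widetilde\gamma_x$ still has intersection number $m_x$ with $\widetilde\lambda$. In the universal cover, the lifts of $\widetilde\lambda$ bound strips indexed by $\bbZ$. One lift of the geodesic $\widetilde\gamma_x$ goes from strip $0$ to strip $m_x$, and for each $j$, one lift of $\widetilde\gamma_y$ goes from strip $j$ to strip $j+m_y$. These lines cross whenever $j$ lies strictly between $0$ and $m_x-m_y$. So the two geodesics cross at least $|m_x-m_y|-1$ times in the annular cover.
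\end{proof}

\paragraph*{Conclusion.}

\begin{proof}[Proof of Theorem~\ref{theointro:distortion}]
The upper bound holds for any homomorphism from a finitely generated group. For the lower bound, let $g\in G$ satisfy $r_{k-1}<|g|\le r_k$ with $k\ge2$. Set $m=d(\gamma,g\gamma)$, and let $M$ be as in Definition~\ref{de:distance}.

If $m\ge r_k$, then $m\ge\varepsilon_k|g|$. Otherwise one of the $r_k$ copies of $Q_k$ has both of its punctures outside $M$. They are separated by $\gamma$, so Lemma~\ref{lemma:twist} gives
\[m\ge\varphi_k(1)-\varphi_k(g)-3=\varepsilon_k|g|-3.\]
In both cases, \eqref{eq:lower} and \eqref{eq:radii} yield $C_0\|\iota(g)\|\ge\rho'(|g|)-3$. The right-hand side exceeds $C_0\rho(|g|)$ when $|g|$ is large.
\end{proof}

\section{Surfaces that are not linked}\label{sec:obstruction}

We now prove the second part of Theorem~\ref{theointro:classification}. Finite genus is excluded by finite groups. In infinite genus, one finitely generated group serves as an obstruction for all stable surfaces that are not linked.

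\subsection{Finite subgroups and a test group}

Let $Y\subseteq E$ be a closed $\Map(\Sigma)$-invariant set containing $E^g$. Filling in the planar ends outside $Y$ gives a surface $\Sigma_Y=\Sigma\cup(E\setminus Y)$ with endspace $Y$. Homeomorphisms and isotopies extend, so there is a homomorphism $\Map(\Sigma)\to\Map(\Sigma_Y)$. The next lemma is standard; compare \cite{APV} for its first part.

\begin{lemma}\label{lemma:finite}
Let $\Sigma$ be a surface of infinite type.
\begin{enumerate}
\item If $\Sigma$ has finite genus, then $(\bbZ/2)^k$ does not embed in $\Map(\Sigma)$ for large $k$.
\item Assume that $\Sigma$ has infinite genus, and let $Y$ be as above. A finite subgroup of $\Map(\Sigma)$ is cyclic if it fixes an isolated planar end of $\Sigma_Y$, or the isotopy class of an oriented essential simple closed curve of $\Sigma_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every finite subgroup of $\Map(\Sigma)$ is realized by homeomorphisms \cite{ACCL}, and so acts faithfully on $\Sigma_Y$. In the first case, take $Y=\emptyset$; the rank of an elementary abelian $2$-group acting faithfully on a given closed surface is bounded. In the second case, the group preserves a complete hyperbolic metric on $\Sigma_Y$. It then acts faithfully by rotations around the puncture, or along the closed geodesic.
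\end{proof}

An element $a$ of a finitely generated group is \emph{distorted} if it has infinite order and $|a^k|/k\to0$.

\begin{lemma}\label{lemma:test-group}
There exist a finitely generated group $G$ with property~(T) and distorted elements $a,t\in G$ such that
\begin{enumerate}
\item $t\langle a\rangle t^{-1}\cap\langle a\rangle\ne\{1\}$, and
\item $\langle a^m,t^m\rangle$ contains $(\bbZ/2)^2$ for every $m\ge1$.
\end{enumerate}
\end{lemma}

These properties persist when $G$ is replaced by a finite-index subgroup and $a,t$ by suitable powers.

\begin{proof}
Let $B$ be the group of affine maps of $\bbQ$ generated by $a(q)=q+1$ and $s(q)=3q/2$, so that $sa^2s^{-1}=a^3$. Let $M$ be the $\mathbb F_2$-vector space with basis $B/\langle a\rangle$, and let $\mu\in M$ be the trivial coset. In $M\rtimes B$, set $t=\mu s$. Since $\mu$ commutes with $a$, we have $ta^2t^{-1}=a^3$.

Say that a coset has \emph{level} $i$ if its elements have slope $(3/2)^i$. Translations preserve levels, and $s$ raises them by one. Given $m$, choose $i\ge 0$ with $3^i\nmid m$, and a multiple $k>i$ of $m$ with $2^{k-i}\nmid m$. Let $b=s^ka^ms^{-k}$, the translation by $v=m(3/2)^k$. Since $t^k=(\mu+s\mu+\dots+s^{k-1}\mu)s^k$, we have
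\[[a^m,t^ka^mt^{-k}]=(1+a^m)(1+b)(\mu+s\mu+\dots+s^{k-1}\mu)\in M.\]
The level $i$ part of this vector is a sum of four cosets, corresponding to the classes of $0,m,v,m+v$ in $\bbQ/(3/2)^i\bbZ$. It can vanish only if the classes agree in pairs, which forces $m$, $v$ or $2m$ to lie in $(3/2)^i\bbZ$. Our choices of $i$ and $k$ exclude this. So $\langle a^m,t^m\rangle$ contains a nonzero vector of $M$. It also contains its conjugate by $t^k$, which is supported on other levels. These two vectors generate $(\bbZ/2)^2$.

The elements $a$ and $t$ have infinite order. Two HNN extensions make each of them conjugate to its square, and hence distorted in any finitely generated overgroup. Finally, every countable group embeds in a quotient of any nonelementary hyperbolic group \cite{Ols,Del}. We apply this to a hyperbolic group with property~(T), such as a cocompact lattice in $\mathrm{Sp}(2,1)$.
\end{proof}

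\subsection{An invariant partition of the ends}

We use the following consequence of property~(T), see \cite{Cor}. If $G$ acts on a set, and $Z$ is a subset such that $gZ\triangle Z$ is finite for every $g\in G$, then $Z$ has finite symmetric difference with a $G$-invariant subset.

\begin{lemma}\label{lemma:partition}
Let $\Sigma$ be a stable surface that is not linked, and whose maximal ends are all nonplanar. Let $G\subseteq\Map(\Sigma)$ be a finitely generated group with property~(T).

Then a finite-index subgroup of $G$ preserves a nonempty proper clopen subset of $E^g$.
\end{lemma}

\begin{proof}
By assumption, there are a clopen set $Y_1\subseteq E^g$ and maximal ends $e_1\in Y_1$ and $e_0\in E^g\setminus Y_1$ such that every orbit meeting both $Y_1$ and $E^g\setminus Y_1$ is countable. There are countably many orbits (Lemma~\ref{lemma:decomposition}), so $gY_1\triangle Y_1$ is countable for all $g$. Passing to a finite-index subgroup, we assume that $G$ fixes $e_i$ whenever the orbit of $e_i$ is finite.

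Call a clopen set $Z\subseteq E^g$ \emph{admissible} if $Z\triangle Y_1$ is countable, $e_1\in Z$ and $e_0\notin Z$. Let $D(Z)$ be the union of the sets $sZ\triangle Z$, over a fixed finite generating set of $G$. It is a countable compact open subset of $E^g$. If it is nonempty, its points have a largest Cantor--Bendixson rank $\alpha$ in $E^g$, attained finitely many times. We will then find an admissible $Z'$ such that all points of $D(Z')$ have rank less than $\alpha$. As ordinals are well ordered, this yields an admissible set with $D(Z)=\emptyset$, as required.

Let $E_\alpha$ be the $G$-invariant set of points of $E^g$ of rank $\alpha$. For every $g\in G$, the set $(gZ\triangle Z)\cap E_\alpha$ is finite. So there is an invariant set $N\subseteq E_\alpha$ such that $\Delta=N\triangle(Z\cap E_\alpha)$ is finite. If $e_i\in E_\alpha$, then its orbit is not a Cantor set, so it is finite by Lemma~\ref{lemma:decomposition}, and $G$ fixes $e_i$. We can therefore adjust $N$ so that $e_0,e_1\notin\Delta$.

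Choose a countable clopen neighborhood $O$ of $\Delta$ in $E^g$ that avoids $e_0$ and $e_1$, and such that all points of $O\setminus\Delta$ have rank less than $\alpha$. Then $Z'=Z\triangle O$ is admissible. It satisfies $Z'\cap E_\alpha=N$, and differs from $Z$ only at points of rank at most $\alpha$. So all points of $D(Z')$ have rank less than $\alpha$.
\end{proof}

\subsection{Review on \texorpdfstring{$L^2$}{L2}-homology of free groups}

Let $F$ be a countable free group, and let $\cald(F)$ be the division closure of $\mathbb CF$ in the algebra of operators affiliated with the von Neumann algebra of $F$. By a theorem of Linnell \cite{Lin}, it is a skew field. Automorphisms of $F$ extend to $\cald(F)$. For a subgroup $H$ we have $\cald(H)\subseteq\cald(F)$, and elements of $F$ lying in distinct cosets $Hg$ are left linearly independent over $\cald(H)$. The last fact follows by clearing denominators and comparing supports in $\ell^2(F)$.

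Let $V=H_1(F;\cald(F))$, a left vector space over $\cald(F)$. Automorphisms of $F$ act semilinearly on $V$, and conjugation by $g$ acts as multiplication by the scalar $g$. Hence $\mathrm{Out}(F)$ acts on the set of subspaces of $V$. For $H\subseteq F$, let $V(H)$ be the image of $H_1(H;\cald(F))$ in $V$. The following lemma is an elementary instance of the principle, developed by Jaikin-Zapirain \cite{Jai}, that these subspaces detect the position of subgroups.

\begin{lemma}\label{lemma:detection}
Let $F'$ be a free factor of $F$, and let $H\subseteq F$ be a finitely generated nonabelian subgroup. If $V(H)\subseteq V(F')$, then $H$ is conjugate into $F'$.
\end{lemma}

\begin{proof}
Extend a basis of $F'$ to a basis of $F$. Then $V$ is the space of $1$-cycles of the corresponding rose, with coefficients in $\cald(F)$, and the cycles in $V(F')$ are supported on the petals of $F'$. Let $\Gamma$ be the quotient by $H$ of its minimal subtree in the Cayley tree. This is a finite graph without vertices of valence one, whose edges are labelled by the basis. If $H$ is not conjugate into $F'$, some edge $e$ of $\Gamma$ has a label $s\notin F'$.

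A connected subgraph $\Gamma'$ with nontrivial fundamental group has $H_0(\Gamma';\cald(H))=0$, because $h-1$ is invertible for $h\ne1$. Its space of cycles therefore has dimension $-\chi(\Gamma')$. This applies to $\Gamma$, and to each component of $\Gamma\setminus e$, since $H$ is nonabelian and $\Gamma$ has no vertex of valence one. Deleting $e$ thus lowers the dimension by one. So some cycle of $\Gamma$ has a nonzero coefficient on $e$.

The image of this cycle in the rose has coefficient $\sum_j d_jg_j$ on the petal $s$. Here the $d_j\in\cald(H)$ are its coefficients on the edges labelled $s$, and the $g_j\in F$ are the origins of their chosen lifts, which lie in distinct cosets $Hg_j$. By linear independence this coefficient is nonzero, so the cycle does not belong to $V(F')$.
\end{proof}

\subsection{Distorted elements fix subspaces}

Two subspaces $U,W$ of a vector space are \emph{commensurable} if
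\[\dist(U,W)=\dim\,(U+W)/(U\cap W)\]
is finite. This defines a metric on each commensurability class. The next lemma is a linear analogue of the multiplicativity of Willis's scale function \cite{Wil}, and its proof is modelled on his tidy subgroups.

\begin{lemma}\label{lemma:tidy}
Let $\call$ be a nonempty family of pairwise commensurable subspaces of a vector space over a skew field, closed under finite sums and intersections. Let $z$ be a semilinear automorphism with $z\call=\call$. Assume that $\dist(U,z^kU)/k\to0$ for $U\in\call$.

Then $z$ fixes an element of $\call$.
\end{lemma}

\begin{proof}
For $U\in\call$, write $U_i=z^iU$ and $f(U)=\dim\,(U_0+U_1)/U_0$. The relative dimension $[W:U]=\dim W/(U\cap W)-\dim U/(U\cap W)$ is additive, and bounded in absolute value by $\dist(U,W)$. So $[U_k:U_0]=k[U_1:U_0]$ must vanish, and $\dist(U_0,U_1)=2f(U)$. Call $U$ \emph{minimal} if it minimizes $f$ on $\call$. We claim that for every minimal $U$ and every $k\ge1$,
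\begin{equation}\label{eq:tidy}
U_0\cap(U_1+\dots+U_k)\subseteq U_1.
\end{equation}

This is trivial for $k=1$. Assume that it holds for $k$ and all minimal subspaces. Let $U$ be minimal, and set $X=U_{-1}\cap(U_0+\dots+U_k)$. The case $k+1$ is the inclusion $X\subseteq U_0$. Let $U'=U_0+X\in\call$. As $zX\subseteq U_0$, we have $U'_0+U'_1=U_0+U_1+X$. The natural map
\[(U_0+U_1)/U_0\longrightarrow(U'_0+U'_1)/U'_0\]
is onto, so it is an isomorphism by minimality. Hence $U'$ is minimal, and $X\cap(U_0+U_1)\subseteq U_0$.

Now write $x\in X$ as $u+y$, with $u\in U_0$ and $y\in U_1+\dots+U_k$. Then $y$ lies in $U'_0\cap(U'_1+\dots+U'_k)$. By induction, $y\in U'_1\subseteq U_0+U_1$. So $x\in X\cap(U_0+U_1)\subseteq U_0$, and the claim is proved.

Passing to annihilators in the dual space exchanges sums and intersections and preserves $\dist$. So \eqref{eq:tidy} also gives, for minimal $U$,
\begin{equation}\label{eq:tidy-dual}
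U_0+(U_1\cap\dots\cap U_k)=U_0+U_1.
\end{equation}
Repeated use of \eqref{eq:tidy} shows that $U_0\cap U_k=U_0\cap U_1\cap\dots\cap U_k$. By \eqref{eq:tidy-dual}, the subspace $U_0\cap\dots\cap U_j$ has codimension $f(U)$ in $U_1\cap\dots\cap U_j$ for every $j\ge1$. Translating by $z^{k-j}$ and summing over $j$, we find that $U_0\cap U_k$ has codimension $kf(U)$ in $U_k$. Therefore $f(U)=0$, that is, $zU=U$.
\end{proof}

\subsection{Invariant curves and end of the proof of Theorem~\ref{theointro:classification}}

\begin{prop}\label{prop:curve}
Let $\Sigma$ be a surface of infinite genus with no isolated planar end. Let $G$ be a finitely generated group with a homomorphism to $\Map(\Sigma)$, and assume that $G$ preserves a nonempty proper clopen set $Z\subseteq E$. Let $a,t\in G$ be distorted elements with $t\langle a\rangle t^{-1}\cap\langle a\rangle\ne\{1\}$.

Then for some $m\ge1$, the group $\langle a^m,t^m\rangle$ fixes the isotopy class of an oriented essential simple closed curve.
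\end{prop}

\begin{proof}
The group $F=\pi_1(\Sigma)$ is free, and $G$ acts on the subspaces of $V=H_1(\Sigma;\cald(F))$. For a subsurface $N$, let $V(N)\subseteq V$ be the image of $H_1(N;\cald(F))$. Call $N$ a \emph{neighborhood of $Z$} if it is closed, has compact boundary, and has $Z$ as its set of ends; it need not be connected. Any two neighborhoods of $Z$ contain a common one and lie in a common one. If $N\subseteq N'$ are neighborhoods of $Z$, then $N'\setminus N$ is relatively compact, so $V(N')/V(N)$ is finite-dimensional.

Let $\call$ be the family of subspaces $W$ such that $V(N)\subseteq W\subseteq V(N')$ for some neighborhoods $N,N'$ of $Z$. It is $G$-invariant and closed under finite sums and intersections, and its members are pairwise commensurable. As $G$ is finitely generated, $\dist(W,gW)$ is at most linear in $|g|$. By Lemma~\ref{lemma:tidy}, the element $a$ fixes a member of $\call$.

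Let $\call'$ be the set of members of $\call$ that are fixed by a nontrivial power of $a$. It is nonempty and closed under finite sums and intersections, and $t\call'=\call'$. Applying Lemma~\ref{lemma:tidy} to $t$ and $\call'$, we find $W\in\call$ fixed by $H=\langle a^k,t\rangle$, for some $k\ge1$.

Choose a large connected compact subsurface $K$ such that each complementary component is unbounded, has connected boundary, and has its ends either all in $Z$ or all outside $Z$. Let $N$ be the union of the closures of the components with ends in $Z$, and let $N'=N\cup K$. If $K$ is large enough, then $V(N)\subseteq W\subseteq V(N')$. The closure of each component of $\Sigma\setminus N'$ is noncompact, so it deformation retracts onto a graph containing its boundary curve. Hence $\pi_1(N')$ is a free factor of $F$. Each component of $N$ has nonabelian fundamental group, as $\Sigma$ has no isolated planar end.

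For $h\in H$ we have $V(hN)\subseteq W\subseteq V(N')$. Every closed curve in $hN$ is carried by a finitely generated nonabelian subgroup of the fundamental group of its component. By Lemma~\ref{lemma:detection}, it is homotopic into $N'$.

Let $\calk$ be the $H$-invariant set of isotopy classes of essential simple closed curves that lie in some $hN$. Add these curves to $N$ one at a time. The subsurfaces that they fill together with $N$ form an increasing sequence between $N$ and $N'$. As $K$ is compact, the sequence stabilizes up to isotopy, at a subsurface $R$ whose boundary is a nonempty finite set of essential curves. Since $R$ is the subsurface filled by $\calk$, the group $H$ permutes the isotopy classes of its boundary curves. A finite-index subgroup of $H$ fixes one of them with its orientation, and this subgroup contains $\langle a^m,t^m\rangle$ for some $m$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{theointro:classification}]
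The case of finite genus is the first part of Lemma~\ref{lemma:finite}. Assume that $\Sigma$ has infinite genus and is not linked, and suppose that the group $G$ of Lemma~\ref{lemma:test-group} embeds in $\Map(\Sigma)$. We may pass to finite-index subgroups of $G$. We claim that there is a closed $\Map(\Sigma)$-invariant set $Y\supseteq E^g$ such that $\Sigma_Y$ has no isolated planar end, and $G$ preserves a nonempty proper clopen subset of $Y$.

If all maximal ends are nonplanar, take $Y=E^g$ and apply Lemma~\ref{lemma:partition}. Otherwise, let $O$ be the orbit of a planar maximal end. It is closed by Lemma~\ref{lemma:decomposition}, and we take $Y=E^g\sqcup O$, in which $O$ is an invariant clopen set. If $O$ were finite, a finite-index subgroup of $G$ would fix an isolated planar end of $\Sigma_Y$. That subgroup contains $(\bbZ/2)^2$, which contradicts Lemma~\ref{lemma:finite}. So $O$ is a Cantor set, and the claim follows.

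By Proposition~\ref{prop:curve}, some subgroup $\langle a^m,t^m\rangle$ fixes the isotopy class of an oriented essential curve of $\Sigma_Y$. It contains $(\bbZ/2)^2$, again in contradiction with Lemma~\ref{lemma:finite}. Hence $G$ does not embed in $\Map(\Sigma)$.
\end{proof}

\end{document}
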